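\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The complete phase diagram of the cavity approach\\ to the clique problem on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quenched phase diagram of the disordered system behind the cavity algorithm for cliques in Erd\H os--R\'enyi graphs, for configurations of any size proportional to $\ln n$, at every positive temperature and in every field. We prove the third phase transition conjectured by Gaudilli\`ere, Scoppola, Scoppola and Viale, and we find the exact set of parameters for which the partition function is self-averaging. In each of the five phases we compute the logarithm of the partition function and the entropy of the stationary measure up to $o(1)$.
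\end{abstract}

\tableofcontents

\section{Introduction}

A clique of a graph is a set of pairwise adjacent vertices. In the random graph with $n$ vertices and fixed edge density $p$ the largest cliques have about $2\log_{1/p}n$ vertices \cite{BE}, while a greedy search stops at half this size. Iovanella, Scoppola and Scoppola \cite{ISS} proposed to look for large cliques with a Markov chain on the sets of $k$ vertices, the \emph{cavity algorithm}, which may replace all $k$ vertices in one step. An inverse temperature $\beta$ penalizes missing edges between two consecutive sets, and a field $h$ penalizes new vertices.

The equilibrium of this chain was studied by Gaudilli\`ere, Scoppola, Scoppola and Viale \cite{GSSV} for $k\sim\bar c\log_{1/p}n$ with $1<\bar c\le2$. Their main theorem states that the partition function $Z$ is then asymptotic to its mean. It gives $\ln Z$ up to $o(k)$ and the entropy up to $o(k^2)$, and it exhibits three phases. For $\bar c>2$ there are no $k$-cliques, and the chain looks for the densest sets of $k$ vertices. In that range the second moment method of \cite{GSSV} works only at high enough temperature. It was conjectured in \cite[Remark 1.5]{GSSV} that quenched and annealed quantities continue to agree until the annealed entropy vanishes, and that a third phase transition takes place there.

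Here we solve the model for all $\bar c>0$. The conjecture is true, and the new transition is a freezing of the kind found in Derrida's random energy model \cite{D}. Freezing also moves the first order line away from its annealed position. As a result only one of the two predicted freezing temperatures can be seen in a positive field, and there is a region where $Z$ is asymptotically deterministic but exponentially smaller than its mean.

The main step is an inequality showing that two consecutive configurations are either equal or disjoint, whatever the parameters. For annealed quantities this is the convexity of a parabola, as in \cite{GSSV}. In the frozen regime the annealed computation no longer applies, and we use two nested fractional moments, in the spirit of the generalized random energy model \cite{DG}, with exponents that depend on the overlap.

This leaves two simpler systems, whose configurations are complete graphs and complete bipartite graphs. Much is known about their ground states. Balister, Bollob\'as, Sahasrabudhe and Veremyev \cite{BBSV} located the largest subgraphs of a given density by applying the second moment method to \emph{flat} subgraphs only. See \cite{GZ,EG} for larger $k$, and \cite{LPPV} for a bipartite version of that argument. We borrow the idea of flatness and apply it to all energy levels at once. For Gaussian matrices, the maximum over small submatrices was shown in \cite{BDN} to behave like a maximum of independent variables, and a phase diagram of random energy type was obtained with the replica method in \cite{EKPZ}. None of these works deals with pairs of sets of variable overlap, or with the stationary measure of the cavity algorithm.

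\subsection{Random graphs and the asymptotic regime}

Fix $p\in(0,1)$. Let $J_e$, for $e$ an unordered pair of positive integers, be independent variables with $\PP(J_e=0)=p$ and $\PP(J_e=1)=1-p$. The pairs with $J_e=0$ are the edges of the random graph, which we restrict to $V=\{1,\dots,n\}$. For a set $F$ of pairs, $J(F):=\sum_{e\in F}J_e$ is its number of missing links.

For $\bar c>0$ put
\[
\lambda:=\frac{\ln(1/p)}{\bar c},\qquad
\cS_{\bar c}:=\Big\{(n_k)_{k>0}:\ \frac{\ln n_k}{k}\to\lambda\Big\}.
\]
We use the notion of self-averaging of \cite{GSSV}.

\begin{definition}
A family of random variables $Y(n,k)$ is \emph{$\bar c$-asymptotically self-averaging} if there is an event of probability one on which $Y(n_k,k)/\E Y(n_k,k)\to1$ for all $(n_k)\in\cS_{\bar c}$.
\end{definition}

\subsection{The cavity algorithm}

Let $\cX_k$ be the family of $k$-subsets of $V$. For $\sigma,\tau\in\cX_k$, with overlap $q=|\sigma\cap\tau|$, the pair Hamiltonian is
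\[
H(\sigma,\tau):=\sum_{j\in\sigma,\ j'\in\tau,\ j\ne j'}J_{jj'}+h(k-q),\qquad h=\tilde hk .
\]
In \cite{ISS,GSSV} the field is positive; we allow any $\tilde h\in\mathbb R$. The algorithm jumps from $\sigma$ to $\tau$ with probability proportional to $e^{-\beta H(\sigma,\tau)}$. Set
\[
Z:=\sum_{\sigma,\tau\in\cX_k}e^{-\beta H(\sigma,\tau)},\qquad
\mu_2(\sigma,\tau):=\frac{e^{-\beta H(\sigma,\tau)}}{Z},\qquad
\mu(\sigma):=\sum_\tau\mu_2(\sigma,\tau).
\]
Then $\mu$ is the stationary measure and $\mu_2$ is the law of two consecutive states at equilibrium. The entropy is $S:=-\sum_\sigma\mu(\sigma)\ln\mu(\sigma)$.

Write $Z^{(q)}$ for the contribution to $Z$ of the pairs with overlap $q$. Let $\cF_1$ and $\cF_2$ be the families of copies of $K_k$ and of $K_{k,k}$ in the complete graph on $V$, viewed as sets of pairs. The family $\cF_i$ has $N_i$ members of size $L_i$, where
\[
N_1=\binom nk,\quad L_1=\binom k2,\qquad N_2=\frac12\binom nk\binom{n-k}k,\quad L_2=k^2 .
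\]
With $W_i(t):=\sum_{F\in\cF_i}e^{-tJ(F)}$ we have
\begin{equation}\label{ends}
Z^{(k)}=W_1(2\beta),\qquad Z^{(0)}=2e^{-\beta\tilde hk^2}W_2(\beta).
\end{equation}
The mean number of $F\in\cF_i$ with $J(F)=m$ is
\[
\nu_m=\nu_m^{(i)}:=N_i\binom{L_i}m(1-p)^mp^{L_i-m}.
\]

\subsection{Results}

Let
\[
f(t):=-\ln\big[p+(1-p)e^{-t}\big],\qquad \Gamma(t):=f(t)-tf'(t),
\]
so that $\E W_i(t)=N_ie^{-L_if(t)}$. The function $\Gamma$ increases from $0$ to $\ln(1/p)$ on $[0,\infty)$. Define $\beta_{\bar c}$ and $\beta_*$ by
\[
\Gamma(\beta_{\bar c})=\lambda,\qquad \Gamma(\beta_*)=2\lambda,
\]
with $\beta_{\bar c}=\infty$ if $\bar c\le1$ and $\beta_*=\infty$ if $\bar c\le2$. Put
\begin{equation}\label{psi}
\psi(t):=\begin{cases}2\lambda-f(t)&t\le\beta_*,\\ -tf'(\beta_*)&t>\beta_*,\end{cases}
\qquad
\Psi_i(t):=t\min_{0<b\le t}\frac{\ln N_i-L_if(b)}{b}.
\end{equation}
One has $\Psi_i(t)/L_i\to\psi(t)$. The annealed critical field of \cite{GSSV} and its quenched counterpart are
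\[
\tilde h_{\bar c}:=\frac1\beta\Big(\lambda+\frac{f(2\beta)}2-f(\beta)\Big),\qquad
\tilde h_*:=\frac1\beta\Big(\psi(\beta)-\frac{\psi(2\beta)}2\Big).
\]
We distinguish five regions, shown in Figure \ref{fig}:
\[
\begin{array}{llll}
\tilde h>\tilde h_*:&\quad (A)\ \ 2\beta<\beta_*,&\quad (D)\ \ 2\beta>\beta_*;&\\[2pt]
\tilde h<\tilde h_*:&\quad (C)\ \ \beta<\beta_{\bar c},&\quad (B)\ \ \beta_{\bar c}<\beta<\beta_*,&\quad (E)\ \ \beta>\beta_*.
\end{array}
\]
For $1<\bar c\le2$ only $(A)$, $(B)$ and $(C)$ occur, and they are the regions of \cite{GSSV}. Off the line $\tilde h=\tilde h_*$ the dominant term in \eqref{ends} will be $\kappa W_i(t)$, where
\begin{equation}\label{dominant}
(i,t,\kappa):=\begin{cases}(1,\ 2\beta,\ 1)&\text{if }\tilde h>\tilde h_*,\\ (2,\ \beta,\ 2e^{-\beta\tilde hk^2})&\text{if }\tilde h<\tilde h_*.\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $p\in(0,1)$, $\bar c>0$, $\beta\in(0,\infty)$, $\tilde h\in\mathbb R$, and let $n=n_k$ with $(n_k)\in\cS_{\bar c}$.
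\begin{itemize}
\item[i)] There is $\delta>0$, independent of $\tilde h$, such that almost surely, for $k$ large,
\[
\mu_2(0<q<k)\le e^{-\delta k},\qquad
\ln Z=\max\big\{\Psi_1(2\beta),\ \Psi_2(\beta)-\beta\tilde hk^2\big\}+O(\ln^2k).
\]
In particular $k^{-2}\ln Z\to\max\{\frac12\psi(2\beta),\ \psi(\beta)-\beta\tilde h\}$.

\item[ii)] There is a first order transition at $\tilde h=\tilde h_*$. Almost surely, for $\tilde h>\tilde h_*$ the measure $\mu_2$ concentrates on pairs with $\sigma=\tau$ and $H/k^2=f'(2\beta\wedge\beta_*)+o(1)$. For $\tilde h<\tilde h_*$ it concentrates on disjoint pairs with $H/k^2=f'(\beta\wedge\beta_*)+\tilde h+o(1)$.

\item[iii)] $Z$ is $\bar c$-asymptotically self-averaging if and only if
\begin{equation}\label{SA}
2\beta<\beta_*\qquad\text{or}\qquad\big(\beta<\beta_*\ \text{ and }\ \tilde h<\tilde h_{\bar c}\big).
\end{equation}
In that case, with the deterministic $\Lambda_k\asymp k^2$ defined in \eqref{Lambda},
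\[
\frac{n}{\sqrt2\,\Lambda_k}\Big(\frac Z{\E Z}-1\Big)
\]
converges in law to a standard Gaussian variable.

\item[iv)] Let $\tilde h\ne\tilde h_*$, let $(i,t,\kappa)$ be as in \eqref{dominant}, and let $m_*:=\min\{m:\nu^{(i)}_m\ge1\}$.

If $t<\beta_*$, that is in $(A)$, $(B)$, $(C)$ and between $(B)$ and $(C)$, then $Z/(\kappa\,\E W_i(t))\to1$ almost surely.

If $t=\beta_*$, then $Z/(\kappa\,\E W_i(t))-\PP\big(\Bin(L_i,f'(\beta_*))\ge m_*\big)\to0$ in probability.

If $t>\beta_*$, that is in $(D)$ and $(E)$, then $\nu_{m_*}$ is bounded. Along any subsequence on which $\nu_{m_*}\to\gamma$ we have the convergence in law
\begin{equation}\label{frozen}
\Big(\frac{e^{tm_*}Z}{\kappa},\ S-\ln i\Big)\Longrightarrow
\Big(\Xi(t),\ \ln\Xi(t)-t\frac{\Xi'(t)}{\Xi(t)}\Big),\qquad
\Xi(t):=\sum_{j\in\mathbb Z}\xi_je^{-tj},
\end{equation}
where the $\xi_j$ are independent Poisson variables with means $\gamma e^{\beta_*j}$.

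\item[v)] For $\tilde h\neq\tilde h_*$, almost surely,
\begin{equation}\label{sbar}
\frac S{k^2}\to\begin{cases}\big(\lambda-\frac12\Gamma(2\beta)\big)_+&\text{if }\tilde h>\tilde h_*,\\[2pt]
\min\big\{\lambda,\ (2\lambda-\Gamma(\beta))_+\big\}&\text{if }\tilde h<\tilde h_*.\end{cases}
\end{equation}
More precisely, almost surely,
\begin{equation}\label{Sfine}
S=o(1)+\begin{cases}\ln\binom nk-\binom k2\Gamma(2\beta)&\text{in }(A),\\[2pt]
2\ln\binom nk-k^2\Gamma(\beta)&\text{in }(B),\\[2pt]
\ln\binom nk&\text{in }(C),\end{cases}
\end{equation}
and in $(C)$ the total variation distance from $\mu$ to the uniform measure tends to $0$. For $\tilde h<\tilde h_*$ and every $\beta<\beta_*$, including $\beta=\beta_{\bar c}$, almost surely
\begin{equation}\label{crossover}
S=\ln\binom nk-k\,\E\big(kf(\beta)-\beta X-\ln n\big)_++O(k\ln k),\qquad X\sim\Bin(k,f'(\beta)).
\end{equation}
\end{itemize}
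\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[->] (0,-1.3)--(0,3.5) node[left]{$\tilde h$};
\draw[->,gray] (0,0) node[left,black]{$0$}--(8.1,0) node[right,black]{$\beta$};
\draw[very thick,domain=0.2:6] plot(\x,{0.095*(6-\x)*(6-\x)})--(7.7,0);
\draw[dashed] (3,0.855)--(3,3.1) node[above]{$\beta_*/2$};
\draw[dashed] (2,1.52)--(2,-1.2) node[below]{$\beta_{\bar c}$};
\draw[dashed] (6,0)--(6,-1.2) node[below]{$\beta_*$};
\node at (2.1,2.5){$(A)$};\node at (4,-0.6){$(B)$};\node at (0.9,0.8){$(C)$};
\node at (5.5,1.9){$(D)$};\node at (7,-0.6){$(E)$};\node at (4.3,0.65){$\tilde h_*$};
\end{tikzpicture}
\caption{Sketch of the phase diagram for $\bar c>2$. The order of $\beta_{\bar c}$ and $\beta_*/2$ depends on $p$ and $\bar c$.}\label{fig}
\end{figure}

\begin{remark}
The inverse temperature $\hat\beta_c$ of \cite[Remark 1.5]{GSSV}, at which the annealed entropy of the phase $\sigma=\tau$ vanishes, is $\beta_*/2$. (The equation displayed for it in the arXiv version appears to be misprinted.) Thus \eqref{SA} contains the conjectured range of validity of the annealed computation. The second derivative of $\psi$ jumps at $\beta_*$, which gives the conjectured transitions at $\hat\beta_c$ and $2\hat\beta_c$. The second of them needs a negative field, because $\tilde h_*=0$ for $\beta\ge\beta_*$. For $\beta_*/2<\beta<\beta_*$ one has $\tilde h_{\bar c}<\tilde h_*$, and between these two fields $Z/\E Z^{(0)}\to1$ although $Z/\E Z\to0$.
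\end{remark}

\begin{remark}
No bound on the variance of $Z$ could prove iii). Indeed $Z^2\ge W_1(4\beta)$, so for $\tilde h>\tilde h_{\bar c}$
\[
\E Z^2/(\E Z)^2\ge\exp\big\{k^2\big(f(2\beta)-\tfrac12f(4\beta)-\lambda+o(1)\big)\big\}.
\]
This diverges beyond the second moment threshold $\bar\beta_c<\beta_*/2$ of \cite{GSSV}.
\end{remark}

\begin{remark}
Suppose that $\beta=\beta_{\bar c}$, $\tilde h<\tilde h_*$ and $\ln n=\lambda k+o(\sqrt k)$. Then \eqref{crossover} and the central limit theorem give
\[
\ln\binom nk-S\sim\beta\sqrt{f'(\beta)(1-f'(\beta))/(2\pi)}\;k^{3/2}.
\]
On the line $\tilde h=\tilde h_*$, which is excluded from iv) and v), item i) still shows that $Z$ is asymptotic to the sum of the two terms in \eqref{ends}; their relative weight may depend on the sequence $(n_k)$. We leave aside $\beta=\infty$, where for $\tilde h>0$ the variable $Z$ is the number of $k$-cliques.
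\end{remark}

\noindent\textbf{Notation.} We write $n=n_k$, and $k$ is always large. The letters $\delta$ and $C$ denote positive constants that may change from line to line. A sequence is \emph{negligible} if it is $O(k^{-r})$ for every $r$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. By the Borel--Cantelli lemma it then holds almost surely for all large $k$. Error terms in such events are deterministic. We set
\[
K:=e^{\ln^2k},
\]
so that $1/K$ is negligible. Elementary facts on $f$, $\psi$ and the binomial rate function $I_p$ are listed in Appendix \ref{appA}.

\section{The quenched partition functions at overlap $0$ and $k$}\label{sec2}

In this section $i\in\{1,2\}$ is fixed and dropped from the notation. The members of $\cF$ are called \emph{copies}. Each has $v=ik$ vertices, and
\[
\ln N=v\ln n+O(k\ln k),\qquad \frac{\ln N}{L}\to2\lambda .
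\]
The limit is the same for both families, which is why a single function $\psi$ describes them.

\subsection{The number of copies with a given energy}

Let $Y_m$ be the number of copies with $J(F)=m$, so that $\E Y_m=\nu_m$.

\begin{proposition}\label{levels}
\textup{(a)} W.o.p., $Y_m\le K\nu_m$ for all $m$, and $|Y_m-\nu_m|\le\nu_m/K$ for all $m$ with $\nu_m\ge K^3$.

\textup{(b)} The vector $(Y_m:\nu_m<K^3)$ is at negligible total variation distance from a vector of independent Poisson variables with means $\nu_m$.
\end{proposition}

Two distinct copies $F,F'$ are \emph{neighbours} if they share a pair. We then put $\theta:=|F\cap F'|/L$ and
\[
d(\theta):=k^2\sqrt\theta\,(1-\theta).
\]
Adapting \cite{BBSV}, we call $F$ \emph{flat} if
\[
|J(F\cap F')-\theta J(F)|\le k^{-1/4}d(\theta)\qquad\text{for every neighbour $F'$ of $F$.}
\]
Let $X_{F,m}$ be the indicator that $F$ is flat and $J(F)=m$. It depends only on $(J_e)_{e\in F}$. The next two lemmas are proved in Appendix \ref{appB}.

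\begin{lemma}\label{flat}
For all $F$ and $0\le m\le L$, $\ \PP(F\text{ is not flat}\mid J(F)=m)\le e^{-\sqrt k/5}$.
\end{lemma}

\begin{lemma}\label{pairs}
For all $0\le m,m'\le L$,
\[
\sum_{F,F'\text{ neighbours}}\E[X_{F,m}X_{F',m'}]\le e^{-\lambda k/20}\,\nu_m\max(1,\nu_{m'}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{levels}]
Let $Y'_m:=\sum_FX_{F,m}\le Y_m$. By Lemma \ref{flat},
\begin{equation}\label{nonflat}
\E(Y_m-Y_m')\le e^{-\sqrt k/5}\nu_m .
\end{equation}
The first claim of (a) is Markov's inequality, since there are at most $k^2+1$ values of $m$. If $\nu_m\ge K^3$, Lemma \ref{pairs} gives $\operatorname{var}Y'_m\le(K^{-3}+e^{-\lambda k/20})\nu_m^2$. The second claim follows from Chebyshev's inequality for $Y'_m$ and Markov's inequality for $Y_m-Y'_m$.

For (b) we use the Chen--Stein bound \cite[Theorem 2]{AGG}. Let $(X_a)$ be finitely many indicators, and suppose that each $X_a$ is independent of the family $(X_{a'})_{a'\notin B_a}$, for some set $B_a\ni a$. Then the total variation distance between $(X_a)$ and independent Poisson variables with the same means is at most
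\[
4\sum_a\sum_{a'\in B_a}\E X_a\,\E X_{a'}+4\sum_a\sum_{a'\in B_a\setminus\{a\}}\E[X_aX_{a'}].
\]
We take as indices the $a=(F,m)$ with $\nu_m<K^3$, and we let $B_a$ consist of the $(F',m')$ with $F'\cap F\ne\emptyset$. At most a fraction $(v^2/n)^2$ of the copies meet a given one, so the first double sum is at most $(L+1)^2K^6v^4/n^2$. Since $X_{F,m}X_{F,m'}=0$ for $m\ne m'$, Lemma \ref{pairs} bounds the second by $(L+1)^2K^6e^{-\lambda k/20}$. This proves (b) for the $Y'_m$, with means $\E Y'_m$. By \eqref{nonflat}, passing to $Y_m$ and $\nu_m$ adds at most $2(L+1)K^3e^{-\sqrt k/5}$ to the distance.
\end{proof}

\subsection{Free energy and mean energy}

Let $g(b)=g_i(b):=(\ln N-Lf(b))/b$. Then
\begin{equation}\label{gprime}
g'(b)=\frac{L\Gamma(b)-\ln N}{b^2}.
\end{equation}
Let $b_i$ be the zero of $g'$, or $b_i=\infty$ if there is none. We have $b_i\to\beta_*$ in $(0,\infty]$ and $\Psi(t)=t\,g(t\wedge b_i)$. Denote by $\langle\cdot\rangle_t$ the Gibbs measure $e^{-tJ(F)}/W(t)$ on $\cF$, and by
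\[
\cH(t)=\cH_i(t):=\ln W(t)+t\langle J(F)\rangle_t
\]
its entropy. We will use the identity
\begin{equation}\label{tilt}
\nu_me^{-tm}=\E W(t)\;\PP\big(\Bin(L,f'(t))=m\big).
\end{equation}

\begin{corollary}\label{thermo}
Fix $t>0$ and $\eta>0$. W.o.p.\ the following hold.

\textup{(a)} $\ln W(t)=\Psi(t)+O(\ln^2k)$.

\textup{(b)} The copies with $|J(F)/L-f'(t\wedge\beta_*)|>\eta$ have Gibbs measure at most $e^{-\delta k^2}$.

\textup{(c)} If $t<\beta_*$, then $W(t)/\E W(t)=1+O(1/K)$ and $\cH(t)=\ln N-L\Gamma(t)+o(1)$.
\end{corollary}

\begin{proof}
(a) Let $b=t\wedge b_i$, which stays in a compact subset of $(0,\infty)$. Proposition \ref{levels} gives
\[
W(t)\le W(b)^{t/b}\le(K\,\E W(b))^{t/b}=e^{\Psi(t)+O(\ln^2k)}.
\]
For the lower bound take $m=\lceil Lf'(b)+4b^{-1}\ln^2k\rceil$. By \eqref{legendre} and \eqref{binom},
\[
\ln\nu_m=\ln N-L\Gamma(b)+4\ln^2k+O(\ln k).
\]
As $L\Gamma(b)\le\ln N$, we have $\nu_m\ge K^3$ and hence $Y_m\ge\nu_m/2$. Therefore
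\[
\ln W(t)\ge\ln N-L\Gamma(b)-tLf'(b)-O(\ln^2k).
\]
The main term equals $tg(b)$, both when $b=t$ and when $L\Gamma(b)=\ln N$.

(b) Let $x=f'(t\wedge\beta_*)=-\psi'(t)$. By (a), the Gibbs measure of $\{J(F)>(x+\eta)L\}$ is at most
\[
e^{-\eps(x+\eta)L}\,\frac{W(t-\eps)}{W(t)}=\exp\big\{L\big(\psi(t-\eps)-\psi(t)-\eps(x+\eta)+o(1)\big)\big\}.
\]
This is at most $e^{-\delta k^2}$ for a small fixed $\eps>0$. The other tail is treated with $t+\eps$.

(c) Choose $\eps>0$ with $I_p<2\lambda$ on $[f'(t)-\eps,f'(t)+\eps]$. If $m/L$ lies in this interval, then $\nu_m\ge K^3$. Proposition \ref{levels}, \eqref{tilt} and Hoeffding's inequality give
\[
\sum_m|Y_m-\nu_m|e^{-tm}\le\big(K^{-1}+2Ke^{-2\eps^2L}\big)\E W(t)\le\frac2K\,\E W(t).
\]
So $W(t)/\E W(t)=1+O(1/K)$ and $\langle J(F)\rangle_t=Lf'(t)+O(L/K)$, and the claim follows.
\end{proof}

\section{Phase transition across $\tilde h_*$}\label{sec3}

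We now show that $\ln Z^{(q)}$ lies well below the chord joining its values at $q=0$ and $q=k$, even when $q=1$ or $q=k-1$.

\begin{proposition}\label{chord}
There is $\delta>0$ such that w.o.p., for all $0<q<k$ and all $\tilde h\in\mathbb R$,
\begin{equation}\label{chordeq}
Z^{(q)}\le e^{-\delta q(k-q)}\,\big(Z^{(k)}\big)^{q/k}\big(Z^{(0)}\big)^{1-q/k}.
\end{equation}
The same inequality holds with the three partition functions replaced by their means.
\end{proposition}

\begin{proof}
The field multiplies both sides by $e^{-\beta h(k-q)}$, so we take $h=0$. Put
\[
\alpha:=q/k,\qquad u:=q(k-q)=k^2\alpha(1-\alpha)\ge k-1 .
\]
The number of pairs $(\sigma,\tau)$ with a given intersection of size $q$ is $M_q:=\binom{n-q}{k-q}\binom{n-k}{k-q}$. Uniformly in $q$,
\begin{equation}\label{interp}
\begin{aligned}
\binom q2&=\alpha L_1-\frac u2,&\qquad \ln\binom nq&=\alpha\ln N_1+o(u),\\
k^2-q^2&=(1-\alpha)L_2+u,&\qquad \ln M_q&=(1-\alpha)\ln N_2+o(u).
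\end{aligned}
\end{equation}
The two estimates on the right follow from $k^2/n\to0$ and from the bound
\[
\big|\ln j!-\tfrac jk\ln k!\big|\le\min(j,k-j)\ln k\le\frac{2u\ln k}{k}\qquad\text{for }j\in\{q,k-q\}.
\]
Since $\E Z^{(q)}=\binom nqM_q\exp\{-\binom q2f(2\beta)-(k^2-q^2)f(\beta)\}$, we obtain
\[
\ln\E Z^{(q)}=\alpha\ln\E Z^{(k)}+(1-\alpha)\ln\E Z^{(0)}-u\big(f(\beta)-\tfrac12f(2\beta)\big)+o(u).
\]
As $f(2\beta)<2f(\beta)$, this is the annealed claim.

\medskip\noindent\emph{Two fractional moments.} For a set $Q$ of $q$ vertices let $J_Q$ be the number of missing links inside $Q$, and let
\[
R_Q(b):=\sum_{\sigma\cap\tau=Q}e^{-b(H(\sigma,\tau)-2J_Q)},\qquad\text{so that}\qquad Z^{(q)}=\sum_Qe^{-2\beta J_Q}R_Q(\beta).
\]
Here $H(\sigma,\tau)-2J_Q$ is a sum of $k^2-q^2$ distinct variables $J_e$, none with $e\subset Q$. Hence $R_Q(b)$ is independent of $J_Q$ and has mean $M_qe^{-(k^2-q^2)f(b)}$.

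Let $0<s\le2b\le2\beta$. The function $x\mapsto x^{s/(2\beta)}$ is subadditive, and $R_Q(\beta)^{1/\beta}\le R_Q(b)^{1/b}$. Thus
\[
\big(Z^{(q)}\big)^{s/(2\beta)}\le\sum_Qe^{-sJ_Q}R_Q(b)^{s/(2b)}.
\]
By independence and Jensen's inequality,
\[
\E\big(Z^{(q)}\big)^{s/(2\beta)}\le\binom nqe^{-\binom q2f(s)}\Big(M_qe^{-(k^2-q^2)f(b)}\Big)^{s/(2b)}.
\]
For each $q$ we will choose deterministic values of $s$ and $b$, bounded away from $0$. Apply Markov's inequality with the factor $K$, take logarithms and multiply by $2/s$. By \eqref{interp}, w.o.p.\ for all $q$,
\begin{equation}\label{upper}
\frac1\beta\ln Z^{(q)}\le2\alpha g_1(s)+(1-\alpha)g_2(b)-u\Big(\frac{f(b)}b-\frac{f(s)}s\Big)+o(u).
\end{equation}
Let $s_0:=2\beta\wedge b_1$ and $b_0:=\beta\wedge b_2$. By \eqref{ends} and Corollary \ref{thermo}(a), w.o.p.
\begin{equation}\label{lower}
\frac1\beta\big(\alpha\ln Z^{(k)}+(1-\alpha)\ln Z^{(0)}\big)=2\alpha g_1(s_0)+(1-\alpha)g_2(b_0)+o(u).
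\end{equation}
It remains to choose $s$ and $b$. Note that
\begin{equation}\label{gain}
\frac{f(b)}b-\frac{f(s)}s=\int_b^s\frac{\Gamma(t)}{t^2}\,dt .
\end{equation}

\medskip\noindent\emph{Case $\beta<\beta_*$.} Take $s=s_0$ and $b=b_0$. For large $k$ we have $b=\beta$, so $s\le2b$, and $s\to2\beta\wedge\beta_*>\beta$. Hence \eqref{gain} is bounded below by a positive constant, and \eqref{chordeq} follows from \eqref{upper} and \eqref{lower}.

\medskip\noindent\emph{Case $\beta\ge\beta_*$.} Now $s_0$ and $b_0$ both tend to $\beta_*$, and the previous choice gains nothing. For a fixed $\eps\in(0,\beta_*/4)$ take instead
\[
s=s_0+\eps(1-\alpha),\qquad b=b_0-\eps\alpha .
\]
These values satisfy $s\le2b\le2\beta$ for large $k$. By \eqref{gprime}, $g_1'(s_0)$ and $g_2'(b_0)$ are $o(k^2)$, and $|g_i''|\le Ck^2$ on $[\beta_*/2,2\beta_*]$. Taylor's formula gives
\begin{align*}
2\alpha\big(g_1(s)-g_1(s_0)\big)+(1-\alpha)\big(g_2(b)-g_2(b_0)\big)
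&\le C\eps^2k^2\big(\alpha(1-\alpha)^2+(1-\alpha)\alpha^2\big)+o(u)\\
&=C\eps^2u+o(u).
\end{align*}
On the other hand $s-b=\eps+o(1)$, so \eqref{gain} is at least $C'\eps$ for large $k$. The positive constants $C$ and $C'$ do not depend on $\eps$. Any $\eps$ with $C\eps<C'$ yields \eqref{chordeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i) and ii)]
Summing \eqref{chordeq} over $q$, we get w.o.p.
\begin{equation}\label{twoterms}
\sum_{0<q<k}Z^{(q)}\le e^{-\delta k}\max\big\{Z^{(0)},Z^{(k)}\big\}.
\end{equation}
With \eqref{ends} and Corollary \ref{thermo}(a) this proves i). Moreover, w.o.p.
\begin{equation}\label{ratio}
k^{-2}\ln\big(Z^{(k)}/Z^{(0)}\big)=\beta(\tilde h-\tilde h_*)+o(1).
\end{equation}
So $\mu_2$ concentrates on $q=k$ for $\tilde h>\tilde h_*$ and on $q=0$ for $\tilde h<\tilde h_*$. In terms of the corresponding copy $F$, the energy is $2J(F)$ in the first case and $J(F)+\tilde hk^2$ in the second, and Corollary \ref{thermo}(b) gives its value. The derivative in $\tilde h$ of $\lim k^{-2}\ln Z$ jumps from $-\beta$ to $0$ at $\tilde h_*$.
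\end{proof}

\section{The exact region of self-averaging}\label{sec4}

In this section we prove iii). By the annealed part of Proposition \ref{chord},
\begin{equation}\label{annealed}
k^{-2}\ln\E Z\to\max\big\{\lambda-\tfrac12f(2\beta),\ 2\lambda-f(\beta)-\beta\tilde h\big\}.
\end{equation}
The two terms come from $q=k$ and $q=0$, and they are equal at $\tilde h=\tilde h_{\bar c}$.

\subsection{A truncated second moment}

Assume \eqref{SA}. For a pair $\omega=(\sigma,\tau)$ let $V_\omega:=\sigma\cup\tau$, and let $t_e(\omega)\in\{0,\beta,2\beta\}$ be the coefficient of $J_e$ in $\beta H(\omega)$. The probability measure $\bar\mu(\omega):=\E e^{-\beta H(\omega)}/\E Z$ is invariant under permutations of $V$, and
\[
\frac Z{\E Z}=\sum_\omega\bar\mu(\omega)\,w_\omega,\qquad w_\omega:=\prod_ew_{\omega,e},\qquad
w_{\omega,e}:=e^{f(t_e)-t_eJ_e}=1+a(t_e)\chi_e .
\]
Here
\[
\chi_e:=\frac{1-p-J_e}{\sqrt{p(1-p)}},\qquad a(t):=\frac{1-p-f'(t)}{\sqrt{p(1-p)}}\ge0 .
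\]
The $\chi_e$ are independent, with mean $0$ and variance $1$. As in the method of orthogonal decompositions \cite{J}, we compare $Z/\E Z$ with its projection on the affine functions of the $\chi_e$. By symmetry this projection is
\begin{equation}\label{Lambda}
P:=1+\Lambda_k\binom n2^{-1}\sum_{e\subset V}\chi_e,\qquad
\Lambda_k:=\sum_{q=0}^k\frac{\E Z^{(q)}}{\E Z}\Big[\binom q2a(2\beta)+(k^2-q^2)a(\beta)\Big].
\end{equation}
Clearly $\Lambda_k\asymp k^2$. It is asymptotic to $k^2a(2\beta)/2$ for $\tilde h>\tilde h_{\bar c}$ and to $k^2a(\beta)$ for $\tilde h<\tilde h_{\bar c}$.

\begin{lemma}\label{trunc}
Under \eqref{SA} there is a random variable $\hat Z$ such that
\[
\E\Big|\frac Z{\E Z}-\hat Z\Big|\le e^{-\delta k^2},\qquad \E(\hat Z-P)^2=O(k^6/n^3).
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Call $\omega$ \emph{admissible} if $q\le\eta k$, or if $q\ge(1-\eta)k$ and $2\beta<\beta_*$. When $2\beta\ge\beta_*$, condition \eqref{SA} gives $\E Z^{(k)}\le e^{-\delta k^2}\E Z^{(0)}$. So in all cases the annealed part of Proposition \ref{chord} shows that the non-admissible pairs have $\bar\mu$-measure at most $e^{-\delta k^2}$.

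Put $\rho:=\Gamma(2\beta)/2$ if $2\beta<\beta_*$, and $\rho:=\Gamma(\beta)/2$ otherwise. Then $\rho<\lambda$. For $\omega$ admissible and $U\subset V_\omega$ we have
\begin{equation}\label{budget}
\sum_{e\subset U}\Gamma(t_e)\le\rho k|U|+2\eta k^2\ln(1/p).
\end{equation}
Indeed, if $q\le\eta k$, at most $k|U|/2$ pairs in $U$ join $\sigma\setminus\tau$ to $\tau\setminus\sigma$, and at most $2\eta k^2$ other pairs have $t_e>0$. If $q\ge(1-\eta)k$, at most $k|U|/2$ pairs lie in $U\cap\sigma\cap\tau$, and at most $k^2-q^2\le2\eta k^2$ other pairs in $U$ have $t_e>0$.

Let $C_1:=1+2\ln(1/p)$, and define
\[
G_\omega:=\Big\{\prod_{e\subset U}w_{\omega,e}\le e^{\rho k|U|+C_1\eta k^2}\text{ for all }U\subset V_\omega\Big\},\qquad
\hat Z:=\sum_{\omega\text{ admissible}}\bar\mu(\omega)\,w_\omega\one_{G_\omega}.
\]
Under the measure $w_\omega\,d\PP$ the variables $\ln w_{\omega,e}$ are independent, with means $\Gamma(t_e)$ and ranges of length at most $2\beta$. At most $k^2$ of them are not identically zero. By \eqref{budget} and Hoeffding's inequality, $\E[w_\omega\one_{G_\omega^c}]\le4^ke^{-\eta^2k^2/(2\beta^2)}$ for admissible $\omega$. This proves the first claim.

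Now take two pairs $\omega,\omega'$, and let $U=V_\omega\cap V_{\omega'}$ and $l=|U|$. A variable $J_e$ with $e\not\subset U$ enters at most one of $w_\omega,w_{\omega'}$. With $C_2:=a(2\beta)^2$ we therefore have two bounds:
\begin{align}
\E[w_\omega\one_{G_\omega}w_{\omega'}\one_{G_{\omega'}}]&\le\prod_{e\subset U}\big(1+a(t_e(\omega))a(t_e(\omega'))\big)\le e^{C_2l^2},\label{small}\\
\E[w_\omega\one_{G_\omega}w_{\omega'}\one_{G_{\omega'}}]&\le e^{\rho kl+C_1\eta k^2}.\label{large}
\end{align}
For \eqref{large}, bound $\prod_{e\subset U}w_{\omega,e}$ using $G_\omega$; the remaining factors are independent with mean one.

Under $\bar\mu\otimes\bar\mu$, the probability that $|U|=l$ is at most $(4k^2/n)^l$. Put $\zeta:=\lambda/(10C_2)$, and fix $\eta$ so small that $C_1\eta\le(\lambda-\rho)\zeta/2$. We split $\E\hat Z^2$ according to $l$.
\begin{itemize}
\item By \eqref{large}, the terms with $l>\zeta k$ contribute at most $e^{-\delta k^2}$.
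\item By \eqref{small}, the terms with $4\le l\le\zeta k$ contribute at most $\sum_{l\ge4}n^{-4l/5}=o(n^{-3})$, and those with $l=3$ contribute $O(k^6/n^3)$.
\item For $l\le2$ the product in \eqref{small} has at most one factor, so it equals $1+\sum_ea(t_e(\omega))a(t_e(\omega'))$. The $\bar\mu\otimes\bar\mu$-average of this nonnegative expression over all $\omega,\omega'$ is $1+\Lambda_k^2/\binom n2=\E P^2$.
\end{itemize}
Hence $\E\hat Z^2\le\E P^2+O(k^6/n^3)$. Finally $\E[PZ/\E Z]=\E P^2$ and $|P|\le Ck^2$, so the first claim gives $\E[P\hat Z]=\E P^2+O(k^2e^{-\delta k^2})$. Expanding $\E(\hat Z-P)^2$ ends the proof.
\end{proof}

\subsection{Self-averaging and its failure}

Assume \eqref{SA}. The standard deviation of $P$ is asymptotic to $\sqrt2\Lambda_k/n$, which is much larger than $k^3n^{-3/2}$. So the Gaussian limit in iii) follows from Lemma \ref{trunc} and the central limit theorem for $\sum_e\chi_e$. The lemma also shows that, for each $\eps>0$ and $k$ large,
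\begin{equation}\label{dev}
\PP\big(|Z/\E Z-1|>\eps\big)\le n^{-3/2}.
\end{equation}
Condition \eqref{SA} is open in $\lambda$, so it holds on an interval $[\lambda_-,\lambda_+]$ with $0<\lambda_-<\lambda<\lambda_+$. We claim that for large $k$ the bound \eqref{dev} holds for all $n\in[e^{\lambda_-k},e^{\lambda_+k}]$. If not, we could extract a sequence of counterexamples along which $k^{-1}\ln n$ converges, and this would contradict \eqref{dev} for the limiting value of $\lambda$. Since
\[
\sum_k\sum_{n\ge e^{\lambda_-k}}n^{-3/2}<\infty,
\]
the Borel--Cantelli lemma shows that $Z$ is $\bar c$-asymptotically self-averaging.

Suppose now that \eqref{SA} fails. This means that $\Gamma(2\beta)\ge2\lambda$, and that $\Gamma(\beta)\ge2\lambda$ or $\tilde h\ge\tilde h_{\bar c}$. Replace $\lambda$ by any $\lambda'\in(0,\lambda)$, which makes these inequalities strict. For the parameter $\lambda'$, \eqref{strict} shows that $\frac12\psi(2\beta)$ is strictly below the first term in \eqref{annealed}. Also, $\psi(\beta)-\beta\tilde h$ is at most the second term, and either this inequality is strict or the second term is strictly below the first. By i), $Z/\E Z\to0$ almost surely along $n=\lfloor e^{\lambda'k}\rfloor$. Letting $\lambda'=\lambda'(k)$ increase to $\lambda$ slowly enough, we get a sequence in $\cS_{\bar c}$ along which $Z/\E Z\to0$ in probability. This completes the proof of iii).

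\section{The freezing transition}\label{sec5}

We prove here the statements of iv) about $Z$, and the analogue of \eqref{frozen} for $\cH_i(t)$. By \eqref{twoterms} and \eqref{ratio}, w.o.p.
\[
Z=(1+O(e^{-\delta k}))\,\kappa W_i(t).
\]
The case $t<\beta_*$ is then Corollary \ref{thermo}(c). So assume $t\ge\beta_*$, and drop the index $i$.

Let $x_*:=f'(\beta_*)\in(0,1-p)$, so that $I_p(x_*)=2\lambda$. By \eqref{binom}, $m_*/L\to x_*$. The ratio
\[
r_m:=\frac{\nu_{m+1}}{\nu_m}=\frac{(L-m)(1-p)}{(m+1)p}
\]
decreases in $m$, and it tends to $e^{-I_p'(x_*)}=e^{\beta_*}$ when $m/L\to x_*$. It follows that $1\le\nu_{m_*}\le e^{\beta_*}+o(1)$, that $\nu_{m_*+j}/\nu_{m_*}\to e^{\beta_*j}$ for each fixed $j$, and that
\begin{equation}\label{geom}
\nu_{m_*+j}\le\nu_{m_*}r_{m_*}^{\,j}\qquad\text{for all }j\in\mathbb Z .
\end{equation}

\medskip\noindent\textbf{Case $t>\beta_*$.} Let $\nu_{m_*}\to\gamma$. For fixed $R$, Proposition \ref{levels}(b) shows that $(Y_{m_*+j})_{|j|\le R}$ converges in law to $(\xi_j)_{|j|\le R}$. By \eqref{geom}, both
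\[
\PP(Y_{m_*+j}>0\text{ for some }j<-R)\qquad\text{and}\qquad\E\sum_{j>R}jY_{m_*+j}e^{-tj}
\]
tend to $0$ as $R\to\infty$, uniformly in large $k$. The same is true for the $\xi_j$, and $0<\Xi(t)<\infty$ almost surely. Therefore
\[
\Big(\sum_jY_{m_*+j}e^{-tj},\ \sum_jjY_{m_*+j}e^{-tj}\Big)\Longrightarrow\big(\Xi(t),-\Xi'(t)\big).
\]
Since $\cH(t)=\ln(e^{tm_*}W(t))+t\langle J(F)-m_*\rangle_t$, we conclude that
\begin{equation}\label{frozenH}
\big(e^{tm_*}W(t),\ \cH(t)\big)\Longrightarrow\big(\Xi(t),\ \ln\Xi(t)-t\,\Xi'(t)/\Xi(t)\big).
\end{equation}

\medskip\noindent\textbf{Case $t=\beta_*$.} Let $X\sim\Bin(L,x_*)$, and fix $x\in(x_*,1-p)$. By \eqref{tilt},
\[
\frac{W(t)}{\E W(t)}=\sum_m\frac{Y_m}{\nu_m}\,\PP(X=m).
\]
By \eqref{geom}, with probability tending to one all terms with $m<m_*-\sqrt k$ vanish. For $m\le xL$ we have $r_m\ge e^{\delta}$. So for $m_*+\sqrt k<m\le xL$ we have $\nu_m\ge K^3$, and w.o.p.\ $|Y_m/\nu_m-1|\le1/K$. The remaining terms have total mean
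\[
\PP(|X-m_*|\le\sqrt k)+\PP(X>xL)=o(1),
\]
because the atoms of $X$ are $O(1/k)$. Hence $W(t)/\E W(t)-\PP(X\ge m_*)\to0$ in probability.

\section{The entropy of the stationary measure}\label{sec6}

Let $\mu^{(1)}$ and $\mu^{(2)}$ be the laws of $\sigma$ under $\mu_2(\,\cdot\mid q=k)$ and $\mu_2(\,\cdot\mid q=0)$, and let $S_1,S_2$ be their entropies. By Fano's inequality, two measures at negligible total variation distance on a set of $e^{O(k^2)}$ points have the same entropy up to $o(1)$. So for $\tilde h\ne\tilde h_*$ and $i$ as in \eqref{dominant}, the estimates \eqref{twoterms} and \eqref{ratio} give w.o.p.
\begin{equation}\label{SSi}
S=S_i+o(1).
\end{equation}
We have $S_1=\cH_1(2\beta)$. To find $S_2$ we need to know how much $\sigma$ tells about $\tau$. For $j\notin\sigma$ write $J(j,\sigma):=\sum_{j'\in\sigma}J_{jj'}$.

\subsection{Low temperature: $\sigma$ determines $\tau$}

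\begin{lemma}\label{locked}
If $\beta>\beta_{\bar c}$, then w.o.p.\ $S_2=\cH_2(\beta)+\ln2+o(1)$.
\end{lemma}

\begin{proof}
Let $x:=f'(\beta\wedge\beta_*)$, so that $I_p(x)>\lambda$. Choose $\eta>0$ with $x+2\eta<1-p$ and $I_p(x+2\eta)>\lambda$, and put
\[
T(\sigma):=\{j\notin\sigma:\ J(j,\sigma)\le(x+2\eta)k\}.
\]
Call a copy $F\in\cF_2$ with sides $\sigma,\tau$ \emph{locked} if $T(\sigma)=\tau$ and $T(\tau)=\sigma$. Let $m\le(x+\eta)k^2$. We apply Hoeffding's inequality for sampling without replacement \cite{H} to the vertices of $F$, and Chernoff's bound to the other vertices. This gives
\[
\PP(F\text{ is not locked}\mid J(F)=m)\le2ke^{-2\eta^2k}+2ne^{-kI_p(x+2\eta)}\le e^{-\delta k}.
\]
So w.o.p., for all these $m$, at most $Ke^{-\delta k}\nu_m$ copies of energy $m$ are not locked. If $\nu_m<K^3$ this bound is less than one, and there is no such copy. Otherwise the bound is at most $2Ke^{-\delta k}Y_m$, by Proposition \ref{levels}(a). Together with Corollary \ref{thermo}(b), this shows that w.o.p.\ the copies that are not locked have negligible Gibbs measure.

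By Fano's inequality, the conditional entropy of $\tau$ given $\sigma$ under $\mu_2(\,\cdot\mid q=0)$ is then $o(1)$. The entropy of the ordered pair $(\sigma,\tau)$ is $\cH_2(\beta)+\ln2$.
\end{proof}

\subsection{High temperature and the critical line}

Let $\beta<\beta_*$. For fixed $\sigma$ the variables $y_j:=e^{kf(\beta)-\beta J(j,\sigma)}$, $j\notin\sigma$, are independent with mean one. Put
\[
z_\sigma:=\binom{n-k}k^{-1}\sum_{\tau\cap\sigma=\emptyset}\ \prod_{j\in\tau}y_j,\qquad
\bar z:=\binom nk^{-1}\sum_\sigma z_\sigma=\frac{W_2(\beta)}{\E W_2(\beta)}.
\]
Then $\mu^{(2)}(\sigma)=z_\sigma/(\binom nk\bar z)$. By Corollary \ref{thermo}(c), w.o.p.\ $\bar z=1+O(1/K)$, and so
\begin{equation}\label{S2}
S_2=\ln\binom nk-\sum_\sigma\mu^{(2)}(\sigma)\ln z_\sigma+o(1).
\end{equation}
We will use twice that a uniform $k$-subset of $V\setminus\sigma$ contains $l$ given vertices with probability at most $(2k/n)^l$.

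\begin{lemma}\label{uniform}
If $\beta<\beta_{\bar c}$, then w.o.p.\ $\mu^{(2)}$ is at negligible total variation distance from the uniform measure on $\cX_k$. In particular $S_2=\ln\binom nk+o(1)$.
\end{lemma}

\begin{proof}
Fix $\rho$ with $\Gamma(\beta)<\rho<\lambda$. Define $\hat z_\sigma\le z_\sigma$ by replacing each $y_j$ with $\hat y_j:=y_j\one\{y_j\le e^{\rho k}\}$. Under $y_j\,d\PP$ the variable $J(j,\sigma)$ has law $\Bin(k,f'(\beta))$, and $\ln y_j$ has mean $k\Gamma(\beta)$. Hoeffding's inequality gives $\E(y_j-\hat y_j)\le e^{-\delta k}$, hence $\E(z_\sigma-\hat z_\sigma)\le ke^{-\delta k}$. Since $\E\hat y_j\le1$ and $\E\hat y_j^2\le e^{\rho k}$,
\[
\E\hat z_\sigma^2\le\sum_{l=0}^k\binom kl\Big(\frac{2k}n\Big)^le^{\rho kl}\le1+e^{-\delta k}.
\]
It follows that $\E|z_\sigma-1|\le e^{-\delta k}$, with a smaller $\delta$. By Markov's inequality, $\binom nk^{-1}\sum_\sigma|z_\sigma-1|$ is negligible w.o.p.
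\end{proof}

\begin{lemma}\label{critical}
If $\beta<\beta_*$, then w.o.p.\ $S_2$ is given by the right-hand side of \eqref{crossover}.
\end{lemma}

\begin{proof}
We use planting, as in \cite{AC}. For disjoint $\sigma,\tau$ let $\PP_{\sigma,\tau}$ be the measure with density $\prod_{j\in\tau}y_j$. Under it the $J_e$ are still independent, and those between $\sigma$ and $\tau$ have mean $f'(\beta)$. Put
\[
\Pi:=\prod_{j\in\tau}\max(1,y_j/n)\ \le\ \Pi':=\prod_{j\notin\sigma}\max(1,y_j/n).
\]
Then $\E_{\sigma,\tau}\ln\Pi=\Delta$, where $\Delta:=k\,\E(kf(\beta)-\beta X-\ln n)_+$ with $X\sim\Bin(k,f'(\beta))$.

The event $\{z_\sigma<\Pi'/K\}$ does not involve $\tau$, and by symmetry it has the same $\PP_{\sigma,\tau}$-probability for all $\tau$. Averaging over $\tau$ gives
\[
\PP_{\sigma,\tau}(z_\sigma<\Pi/K)\le\E\big[z_\sigma\one\{z_\sigma<\Pi'/K\}\big]\le\frac{\E\Pi'}K\le\frac{(1+1/n)^n}K\le\frac eK .
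\]
In the other direction,
\[
\E_{\sigma,\tau}\big[z_\sigma\mid(y_j)_{j\in\tau}\big]\le\prod_{j\in\tau}\Big(1+\frac{2k}ny_j\Big)\le(3k)^k\,\Pi,
\]
so $\PP_{\sigma,\tau}(z_\sigma>K(3k)^k\Pi)\le1/K$. Finally, $\ln\Pi$ is a function of $k^2$ independent variables, each of which changes it by at most $\beta$. The bounded differences inequality \cite{M} gives
\[
\PP_{\sigma,\tau}(|\ln\Pi-\Delta|>k\ln k)\le2e^{-2\beta^{-2}\ln^2k}.
\]

Thus the event $B_\sigma:=\{|\ln z_\sigma-\Delta|>3k\ln k\}$ has negligible $\PP_{\sigma,\tau}$-probability. This probability equals
\[
\E[z_\sigma\one_{B_\sigma}]=\E\Big[\bar z\sum_{\sigma'}\mu^{(2)}(\sigma')\one_{B_{\sigma'}}\Big].
\]
So w.o.p.\ the configurations $\sigma$ for which $B_\sigma$ occurs have negligible $\mu^{(2)}$-measure. Since $|\ln z_\sigma|\le Ck^2$ always, \eqref{S2} gives the claim.
\end{proof}

\subsection{Conclusion}

In $(D)$ and $(E)$, \eqref{SSi} and Lemma \ref{locked} give $S=\cH_i(t)+\ln i+o(1)$. So \eqref{frozenH} implies \eqref{frozen}, which completes iv).

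We turn to v), using \eqref{SSi} throughout. Formula \eqref{Sfine} follows from Corollary \ref{thermo}(c) in $(A)$. In $(B)$ it follows from the same corollary and Lemma \ref{locked}, since $\ln(2N_2)=2\ln\binom nk+o(1)$. The claims in $(C)$ follow from Lemma \ref{uniform}, and \eqref{crossover} follows from Lemma \ref{critical}. By Corollary \ref{thermo}(a) and (b), almost surely
\[
\cH_i(t)/L_i\to\psi(t)+tf'(t\wedge\beta_*)=(2\lambda-\Gamma(t))_+ .
\]
This gives \eqref{sbar} for $\tilde h>\tilde h_*$, and, with Lemma \ref{locked}, for $\tilde h<\tilde h_*$ and $\beta>\beta_{\bar c}$. For $\beta\le\beta_{\bar c}$ we write
\[
kf(\beta)-\beta X-\ln n=k(\Gamma(\beta)-\lambda)-\beta(X-\E X)+o(k).
\]
The expectation in \eqref{crossover} is then $o(k)$, and $S/k^2\to\lambda$. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{The functions $f$, $I_p$ and $\psi$}\label{appA}

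The function $f$ is strictly concave with $f(0)=0$, and $f'$ decreases from $1-p$ to $0$. Under the measure $e^{f(t)-tJ_e}d\PP$ the variable $J_e$ has mean $f'(t)$. We have $\Gamma'(t)=-tf''(t)>0$ and $(f(t)/t)'=-\Gamma(t)/t^2$ for $t>0$.

The rate function
\[
I_p(x):=x\ln\frac x{1-p}+(1-x)\ln\frac{1-x}p
\]
is strictly decreasing on $[0,1-p]$, and a direct computation gives
\begin{equation}\label{legendre}
I_p(f'(t))=\Gamma(t),\qquad I_p'(f'(t))=-t .
\end{equation}
For integers $0\le m\le L$ we have the standard bounds
\begin{equation}\label{binom}
\frac{e^{-LI_p(m/L)}}{L+1}\le\PP\big(\Bin(L,1-p)=m\big)\le e^{-LI_p(m/L)}.
\end{equation}
The modulus of continuity of $x\ln x$ gives, for $x,y\in[0,1]$,
\begin{equation}\label{modulus}
|I_p(x)-I_p(y)|\le Cr\ln(1/r)\qquad\text{if }|x-y|\le r\le1/4 .
\end{equation}

The derivative of $(2\lambda-f(b))/b$ is $(\Gamma(b)-2\lambda)/b^2$. Hence $\psi(t)/t=\min_{0<b\le t}(2\lambda-f(b))/b$, and $\Psi_i(t)/L_i\to\psi(t)$. The ratio $\psi(t)/t$ decreases strictly up to $\beta_*$ and is constant afterwards. So $\tilde h_*>0$ for $\beta<\beta_*$, and $\tilde h_*=0$ for $\beta\ge\beta_*$. Beyond $\beta_*$ the function $\psi$ is the tangent at $\beta_*$ to the strictly convex function $2\lambda-f$. Therefore $\psi$ is differentiable, with $\psi'(t)=-f'(t\wedge\beta_*)$, and
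\begin{equation}\label{strict}
\psi(t)\le2\lambda-f(t),\qquad\text{with equality if and only if }t\le\beta_* .
\end{equation}

\section{Proofs of Lemmas \ref{flat} and \ref{pairs}}\label{appB}

\noindent\textbf{Counting neighbours.} Fix a copy $F$ and a neighbour $F'$. Let $l$ be the number of their common vertices. For $i=1$ set $l_0:=l$. For $i=2$ label the sides $\sigma,\tau$ of $F$ and $\sigma',\tau'$ of $F'$ so that
\[
l_0:=|\sigma\cap\sigma'|+|\tau\cap\tau'|\ge l/2 .
\]
In both cases $\theta\le l_0l/v^2$. For $i=1$ this is the inequality $\binom l2/\binom k2\le l^2/k^2$. For $i=2$ it follows from
\[
|F\cap F'|=|\sigma\cap\sigma'|\,|\tau\cap\tau'|+|\sigma\cap\tau'|\,|\tau\cap\sigma'|\le\frac{l_0^2+(l-l_0)^2}4\le\frac{l_0l}4 .
\]
Consequently $l\ge v\sqrt\theta$ and $l_0\ge v\theta$. Since $F'\neq F$ we have $l_0\le v-1$, so that
\begin{equation}\label{range}
k^{-2}\le\theta\le1-\frac1{2k},\qquad d(\theta)\ge\frac k4 .
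\end{equation}

Now fix $\theta$, which takes at most $k^2$ values. We obtain $F'$ from $F$ in two steps. First, at most $v(1-\theta)$ vertices are deleted or moved to the other side. Second, at most $v(1-\sqrt\theta)$ new vertices are added. The first step can be done in at most $(2v+1)^{v(1-\theta)}$ ways, and it determines $F\cap F'$. The second can be done in at most $(2n)^{v(1-\sqrt\theta)}$ ways. Also, at most a fraction $(v^2/n)^{v\sqrt\theta}$ of all copies have $v\sqrt\theta$ or more vertices in common with $F$.

Let $M(\theta)$ be the number of neighbours of $F$ with the given $\theta$. Use the two-step count for $\theta\ge1/2$ and the last bound for $\theta<1/2$. Since $\ln N=v\ln n+O(k\ln k)$, both give
\[
\ln M(\theta)\le(1-\sqrt\theta)\ln N+O\big(\sqrt\theta(1-\theta)k\ln k\big).
\]
The error is $o(d(\theta))$. Moreover $\sqrt\theta-\theta\ge\frac12\sqrt\theta(1-\theta)$ and $\ln N\ge(\lambda-o(1))k^2$. Hence
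\begin{equation}\label{count}
M(\theta)\le N^{1-\theta}e^{-\lambda d(\theta)/3}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{flat}]
Given $J(F)=m$, the variable $J(F\cap F')$ is hypergeometric with mean $\theta m$. Apply Hoeffding's inequality \cite{H} to the smaller of $F\cap F'$ and $F\setminus F'$, which has at most $2\theta(1-\theta)k^2$ elements. The probability that $F'$ violates the flatness condition is at most
\[
2\exp\Big\{-\frac{2k^{-1/2}d(\theta)^2}{2\theta(1-\theta)k^2}\Big\}=2e^{-k^{3/2}(1-\theta)}.
\]
Summing over the possible sets $F\cap F'$ and using \eqref{range}, we get the bound
\[
\sum_\theta2\exp\big\{-(1-\theta)\big(k^{3/2}-v\ln(2v+1)\big)\big\}\le2k^2e^{-\sqrt k/4}\le e^{-\sqrt k/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairs}]
Let $F,F'$ be neighbours, and condition on $(J_e)_{e\in F}$. If $X_{F',m'}=1$, then $J(F'\setminus F)$ must take the prescribed value $m'-J(F\cap F')$, which we write as $(1-\theta)Ly$. Moreover the flatness of $F'$ forces
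\[
\Big|y-\frac{m'}L\Big|\le\frac{k^{-1/4}d(\theta)}{(1-\theta)L}\le3k^{-1/4}\sqrt\theta .
\]
The last quantity is at least $k^{-5/4}$. So \eqref{modulus} gives
\[
(1-\theta)L\,\big|I_p(y)-I_p(m'/L)\big|\le Ck^{-1/4}(\ln k)\,d(\theta)=o(d(\theta)),
\]
uniformly in $m'$ and $\theta$. By \eqref{binom}, the conditional probability that $X_{F',m'}=1$ is therefore at most
\[
\exp\big\{-(1-\theta)LI_p(m'/L)+o(d(\theta))\big\}.
\]
Again by \eqref{binom}, $Ne^{-LI_p(m'/L)}\le(L+1)\nu_{m'}$. Summing over $F'$ with \eqref{count}, and then over $F$, we obtain
\[
\sum_{F,F'\text{ neighbours}}\E[X_{F,m}X_{F',m'}]\le\nu_m\sum_\theta\big((L+1)\nu_{m'}\big)^{1-\theta}e^{-\lambda d(\theta)/4}.
\]
By \eqref{range} this is at most $k^2(L+1)e^{-\lambda k/16}\,\nu_m\max(1,\nu_{m'})$, which proves the lemma.
\end{proof}

\end{document}
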